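\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{questions}[theorem]{Questions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\tr}{\mathbin{\triangleright}}
\newcommand{\eps}{\varepsilon}
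\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\mpl}{mpl}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Identities of braces and solutions]{Identities of braces and solutions: multipermutation level and simplicity are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Yang--Baxter equation, set-theoretic solution, multipermutation level, simple brace, simple solution, identity, undecidability}

\begin{abstract}
We study which identities force a finite left brace, or a finite involutive solution of the Yang--Baxter equation, to have finite multipermutation level. We show that no algorithm can answer this question, even for square-free solutions. Nor can an algorithm decide whether given identities hold in some non-trivial finite simple brace, or in some finite simple solution. For the proof we associate to every finitely presented $\F_2$-algebra $R$ an identity of braces. If $R$ has a non-zero finite module, the identity holds in a non-trivial finite simple brace. Otherwise every finite brace satisfying it has multipermutation level at most $54$. For solutions the corresponding bound is $0$, and for square-free solutions it is $2$, which is best possible. We also construct an infinite compact simple brace with a left ideal of index $25$.
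\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

Let $X$ be a non-empty set and let $r\colon X\times X\to X\times X$ be a map. We write $r(x,y)=({}^xy,x^y)$, $\Lcal_x(y)={}^xy$ and $\Rcal_y(x)=x^y$.

\begin{convention}
We call $(X,r)$ a \emph{solution} if $r^2=\id$, all the maps $\Lcal_x,\Rcal_y$ are bijective, and $r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}$ on $X^3$. A \emph{brace} is always a left brace.
\end{convention}

We shall work with the operation $x\tr y=\Lcal_x^{-1}(y)$. Rump \cite{Ru05} showed that a binary operation $\tr$ comes from a solution exactly when the maps $y\mapsto x\tr y$ and the map $x\mapsto x\tr x$ are bijective, and
\begin{equation}\label{cycle}
(x\tr y)\tr(x\tr z)=(y\tr x)\tr(y\tr z),\quad\forall x,y,z\in X.
\end{equation}
A solution is \emph{trivial} if $x\tr y=y$ for all $x,y$, and \emph{square-free} if $x\tr x=x$ for all $x$. It is \emph{simple} if $|X|>1$ and every homomorphism onto a solution with more than one element is bijective. Identifying $x$ and $y$ whenever $\Lcal_x=\Lcal_y$ gives a new solution, the \emph{retraction} of $(X,r)$, see \cite{ESS}. If no two elements are identified, $(X,r)$ is \emph{irretractable}. If some number of successive retractions leads to a single point, $(X,r)$ is a \emph{multipermutation solution}. The least such number is its \emph{level} $\mpl(X,r)$.

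A \emph{brace} \cite{Ru07} is a set $G$ with an abelian group structure $+$ and a group structure $\cdot$ such that $x(y+z)+x=xy+xz$. The two groups have the same neutral element $0$. We put
\[
{}^xy=xy-x,\qquad x*y={}^xy-y.
\]
Both expressions are additive in $y$, and the first defines an action of $(G,\cdot)$. The brace is \emph{trivial} if $*$ vanishes. A \emph{left ideal} is an additive subgroup invariant under this action. An \emph{ideal} is a left ideal which is normal in $(G,\cdot)$. Ideals are the kernels of homomorphisms, so they absorb $*$ on both sides. A non-zero brace is \emph{simple} if its only ideals are $0$ and $G$.

Every brace $G$ is a solution with $\Lcal_x(y)={}^xy$, and we denote its level by $\mpl G$. The $k$-th retraction of $G$ is $G/\Soc_k(G)$, where the ideals $\Soc_k(G)$ are given by
\[
\Soc_0(G)=0,\qquad \Soc_{k+1}(G)=\{x\mid x*y\in\Soc_k(G)\text{ for all }y\in G\},
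\]
see \cite{Ru07}. Hence $\mpl G\le m$ if and only if
\begin{equation}\label{mplid}
x_0*x_1*\cdots*x_m=0,\quad\forall x_0,\dots,x_m\in G.
\end{equation}
Here and below such products are bracketed from the left: $x*y*z=(x*y)*z$. A non-trivial simple brace has $\Soc_1(G)=0$, so it is irretractable.

The structure group $G(X,r)$ and the permutation group $\Gcal(X,r)=\langle\Lcal_x\mid x\in X\rangle$ of a solution are braces in a natural way, and $\Gcal(X,r)\cong G(X,r)/\Soc_1(G(X,r))$. The permutation group of the solution given by a brace $G$ is $G/\Soc_1(G)$. For these facts see \cite{Ru07,CJO14}.

\begin{notation}
An \emph{identity of braces} is an equality of two terms built from variables with $+,-,\cdot,{}^{-1},0$. An \emph{identity of solutions} is an equality of two terms built with $\tr$. Finitely many identities $t_i=0$ of braces, written in disjoint sets of variables, are equivalent to the single identity $\sum t_i=0$.

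We fix $d\ge1$ and denote by $\Fcal=\F_2\langle a_1,\dots,a_d\rangle$ the free associative algebra with $1$. Modules are unital left modules. Countable sets may be finite.
\end{notation}

\section{Special conditions and the decision problem}

Many of the known criteria for a solution to be a multipermutation solution are identities, imposed on the solution or on one of its braces. For instance, a finite solution is a multipermutation solution if $\Gcal(X,r)$ is abelian, or more generally a two-sided brace \cite{CJO14,GI18}. The same is true for a finite square-free solution whose permutation group satisfies condition \textbf{lri}, that is $({}^xy)^x=y={}^x(y^x)$, see \cite{GI18}. Ced\'o, Gateva-Ivanova and Smoktunowicz \cite{CGIS} replaced \textbf{lri} here by condition \textbf{Raut}, that is $(x+y)^z=x^z+y^z$. They also proved that \textbf{lri} on $G(X,r)$ forces $\mpl(X,r)\le2$ for an arbitrary solution. Self-distributivity gives the same bound \cite{JPZ}. On the other hand, Gateva-Ivanova's conjecture \cite{GI04} that the identity $x\tr x=x$ is enough for finite solutions was disproved by Vendramin \cite{Ven}.

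At the opposite end are the simple objects. The classification of finite simple braces and of finite simple solutions has been proposed as the first step towards a description of all finite solutions \cite{BCJO17,CO21}. This leads to the following questions.

\begin{questions}\label{Qs}
\begin{enumerate}
\item Which identities force a finite brace, or a finite solution, to have finite multipermutation level?
\item Which identities make Gateva-Ivanova's conjecture true, once they are added to $x\tr x=x$?
\item Which identities hold in some non-trivial finite simple brace, or in some finite simple solution?
\end{enumerate}
\end{questions}

Our main result is that none of these questions has an algorithmic answer.

\begin{theorem}\label{ThmMain}
Consider one of the following three situations.
\begin{enumerate}
\item $\Pcal$ is a property of finite braces which holds for those of level at most $54$, and fails for the non-trivial simple ones.
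\item $\Pcal$ is a property of finite solutions which holds for the solution with one element, and fails for the simple irretractable ones.
\item $\Pcal$ is a property of finite square-free solutions which holds for those of level at most $2$, and fails for the irretractable ones with more than one element.
\end{enumerate}
Then no algorithm decides, for a finite set $\Sigma$ of identities, whether all finite braces (respectively finite solutions, finite square-free solutions) satisfying $\Sigma$ have the property $\Pcal$. The same statements hold for braces and solutions of arbitrary cardinality.
\end{theorem}

In all three cases one may take for $\Pcal$ the property of having finite multipermutation level. In (1) one may also take solvability, or the property of not being a non-trivial simple brace. In (2) one may take the property of not being simple, or of having one element. So no classification of the finite simple braces or solutions can be explicit enough to tell whether given identities hold in a member of the list. The bound $2$ in (3) cannot be lowered, see Proposition~\ref{PropSharp}.

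We deduce Theorem~\ref{ThmMain} from a translation of the representation theory of an arbitrary finitely presented algebra into identities.

\begin{theorem}\label{ThmCode}
For each $d$ there is an algorithm which assigns to a presentation $R=\Fcal/(f_1,\dots,f_k)$ finite sets of identities $\Sigma_1(R)$, $\Sigma_2(R)$, $\Sigma_3(R)$ with the following properties.
\begin{enumerate}
\item If $R\ne0$, then $\Sigma_1(R)$ holds in a non-trivial simple brace. If a brace $G$ satisfies $\Sigma_1(R)$ and is not of level at most $54$, then $R$ has a non-zero module of cardinality at most $|G|$.
\item If $R\neq0$, then $\Sigma_2(R)$ holds in a simple irretractable solution. If a solution $X$ satisfies $\Sigma_2(R)$ and $|X|>1$, then $R$ has a non-zero module of cardinality at most $|X|$.
\item If $R\neq0$, then $\Sigma_3(R)$ holds in an irretractable square-free solution with more than one element. If a solution $X$ satisfies $\Sigma_3(R)$ and is not of level at most $2$, then $R$ has a non-zero module of cardinality at most $|X|$.
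\end{enumerate}
If $R$ has a non-zero finite module, then the brace and the two solutions whose existence is asserted can be chosen finite.
\end{theorem}

The three parts are proved in Sections~\ref{SecBr}, \ref{SecSol} and \ref{SecSq}.

For algebraic structures subject to no axioms, McKenzie \cite{McK} showed that the existence of a non-trivial finite model of an identity is undecidable. The idea of simulating several operations by terms in a single one is also classical, see \cite{McN}. Here the simulation has to respect the Yang--Baxter equation. The general constructions of braces and solutions that we use come from \cite{CCS,BCJO19,CO21,BCJO17}. What is new is the choice of their parameters. It allows a module to be recovered by terms which do not depend on the module, and it makes the level drop when this module vanishes.

The only facts about algorithms that we quote concern groups. By the Novikov--Boone theorem, some finitely presented group has unsolvable word problem. By a theorem of Slobodskoi \cite{Slo}, in the form given in \cite[Theorem~2.1]{BW}, there is a finitely presented group for which no algorithm decides whether a word has non-trivial image in some finite quotient.

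\begin{lemma}\label{LemAlg}
For a suitable $d$, no algorithm decides whether $R=\Fcal/(f_1,\dots,f_k)$ has a non-zero finite module. For a suitable $d$, no algorithm decides whether $R\ne0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a finitely presented group and $w$ a word in its generators. Let $R_w$ be obtained from $\F_2[\Gamma]$ by adjoining four generators $p_1,q_1,p_2,q_2$ and the relation
\[
p_1(w-1)q_1+p_2(w-1)q_2=1.
\]
The number of generators of $R_w$ does not depend on $w$. Clearly $w$ acts non-trivially on every non-zero $R_w$-module.

Conversely, suppose that $w\ne1$ in a quotient $\overline\Gamma$ of $\Gamma$, and let $V=\F_2[\overline\Gamma]$. Since $w$ permutes a basis of $V$ without fixed points, $\dim V\le2\dim(w-1)V$. So $V=V_1\oplus V_2$ with $\dim V_i\le\dim(w-1)V$. The projection onto $V_i$ then has the form $p_i(w-1)q_i$ for some endomorphisms $p_i,q_i$ of $V$. This makes $V$ an $R_w$-module.

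Thus $R_w\ne0$ if and only if $w\neq1$ in $\Gamma$, and $R_w$ has a non-zero finite module if and only if $w\ne1$ in a finite quotient of $\Gamma$. The two theorems quoted above finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
In situation $(i)$, Theorem~\ref{ThmCode} shows that some finite object satisfies $\Sigma_i(R)$ and fails $\Pcal$ if and only if $R$ has a non-zero finite module. Without the finiteness condition, such an object exists if and only if $R\ne0$. Now apply Lemma~\ref{LemAlg}.
\end{proof}

The next corollary concerns conditions of the kind studied in \cite{GI18,CGIS}.

\begin{corollary}
No algorithm decides, for an identity of braces, whether every finite solution $(X,r)$ such that $\Gcal(X,r)$ satisfies the identity is a multipermutation solution. The same holds with $G(X,r)$ in place of $\Gcal(X,r)$.
\end{corollary}

\begin{proof}
A solution has finite level if and only if its permutation group does \cite[Theorem~5.15]{GI18}. A non-trivial simple brace is the permutation group of its own solution. So the first claim follows from Theorem~\ref{ThmCode}(1) and Lemma~\ref{LemAlg}. For the second, $\Gcal(X,r)$ satisfies $t=0$ if and only if $G(X,r)$ satisfies $t*y=0$, where $y$ is a new variable.
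\end{proof}

\begin{corollary}
\begin{enumerate}
\item The order of the smallest non-trivial finite simple brace satisfying an identity, when there is one, is not bounded by a computable function of the length of the identity.
\item If ZFC is consistent, there is a finite set $\Sigma$ of identities such that all finite square-free solutions satisfying $\Sigma$ are multipermutation solutions, but this cannot be proved in ZFC.
\end{enumerate}
\end{corollary}

\begin{proof}
A computable bound would reduce Question~\ref{Qs}(3) for braces to a finite search. This gives (1). If (2) were false, we could decide Question~\ref{Qs}(2) by searching simultaneously for a finite counterexample and for a proof. The two searches cannot both succeed, since a finite counterexample can be verified in ZFC.
\end{proof}

We end this section with the formal part of the proof of Theorem~\ref{ThmCode}, which is the same in the three cases. Let $\Kcal$ be a set of braces, or a set of solutions, and suppose that an $\Fcal$-module $M(K)$ is attached to each $K\in\Kcal$. An \emph{identity of $\Kcal$} is one that holds in every $K\in\Kcal$.

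\begin{definition}\label{DefCoding}
A \emph{coding} for $\Kcal$ is a list of terms
\[
\eps(y),\quad o,\quad y\oplus z,\quad g_1(y),\ \dots,\ g_d(y),
\]
which may all involve a further tuple of variables $\mathbf p$, with the following property. For each $K\in\Kcal$ and each value of $\mathbf p$, let $K_{\mathbf p}=\{\eps(y)\mid y\in K\}$. Then $\eps$ is the identity on $K_{\mathbf p}$, and $K_{\mathbf p}$ is an $\Fcal$-module with zero $o$ and addition $\oplus$, on which $a_s$ acts as $g_s$. Moreover, this module is isomorphic to $M(K)^n$ for some $n\ge0$.

The coding \emph{controls} an identity $\tau$ if $\tau$ is a consequence of the identities of $\Kcal$ together with $\eps(y)=o$.
\end{definition}

\begin{lemma}\label{LemCoding}
Suppose that a coding for $\Kcal$ controls $\tau$. Then from a presentation $R=\Fcal/(f_1,\dots,f_k)$ one can compute a finite set of identities $\Sigma(R)$ such that
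\begin{enumerate}
\item $K\in\Kcal$ satisfies $\Sigma(R)$ whenever $M(K)$ is an $R$-module;
\item if $L$ satisfies $\Sigma(R)$ but not $\tau$, then $R$ has a non-zero module of cardinality at most $|L|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, $\tau$ follows from $\eps(y)=o$ and a finite set $\Sigma_0$ of identities of $\Kcal$. We fix $\Sigma_0$; it does not depend on $R$. Write $\bar y=\eps(y)$. Let $\Sigma(R)$ consist of $\Sigma_0$ and the identities
\begin{gather*}
\eps(t)=t\quad\text{for }t=o,\ \bar y\oplus\bar z,\ g_s(\bar y),\\
(\bar x\oplus\bar y)\oplus\bar z=\bar x\oplus(\bar y\oplus\bar z),\quad \bar y\oplus\bar z=\bar z\oplus\bar y,\quad \bar y\oplus o=\bar y,\quad \bar y\oplus\bar y=o,\\
g_s(\bar y\oplus\bar z)=g_s(\bar y)\oplus g_s(\bar z),\qquad f_i(g_1,\dots,g_d)(\bar y)=o,
\end{gather*}
for $1\le s\le d$ and $1\le i\le k$. In the last identity, products are read as compositions and sums are formed with $\oplus$.

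Part (1) follows from Definition~\ref{DefCoding}. If $L$ satisfies $\Sigma(R)$, then each subset $L_{\mathbf p}=\eps(L)$ is an $R$-module. If all these modules are zero, then $L$ satisfies $\eps(y)=o$ and $\Sigma_0$, and hence $\tau$. This proves (2).
\end{proof}

\section{Simple left braces associated to modules}\label{SecBr}

In this section we prove Theorem~\ref{ThmCode}(1). Let $U=\F_{16}$, let $W=\F_4\subseteq U$, and let $\zeta\in U$ have multiplicative order $5$. The element $\omega=\zeta+\zeta^{-1}$ satisfies $\omega^2=\omega+1$, so $W=\{0,1,\omega,\omega^2\}$. A \emph{basis} of $W$ means an ordered basis over $\F_2$.

We first need a space of nilpotent matrices which generates a full matrix ring over $\Fcal$. Put $N=6d+2$ and $a_0=1$.

\begin{lemma}\label{LemMat}
There are an additive map $w\mapsto\theta_w$ from $W$ to $\Mat_{2N}(\Fcal)$, and polynomials $e_0,\dots,e_d\in\F_2\langle X,Y\rangle$ without constant term, such that
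\begin{enumerate}
\item $\theta_w^{12}=0$ for all $w\in W$;
\item the non-empty products of the matrices $\theta_w$ span $\Mat_{2N}(\Fcal)$;
\item $e_s(\theta_w,\theta_{w'})=a_sI$ if $(w,w')$ is a basis of $W$, and $e_s(\theta_w,\theta_{w'})=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Take indices modulo $N$. Put $\delta_{6s}=1$ for $0\le s\le d$, put $\delta_{6s-3}=a_s$ for $1\le s\le d$, and let all other $\delta_i$ be zero. Let $\Delta=\diag(\delta_i)$, and let $\Pi$ be the cyclic permutation matrix with $\Pi\Delta\Pi^{-1}=\diag(\delta_{i+1})$. Define $\theta_0=0$ and
\[
\theta_1=\begin{pmatrix}0&\Pi\\0&0\end{pmatrix},\quad
\theta_\omega=\begin{pmatrix}0&\Delta\Pi\\I&0\end{pmatrix},\quad
\theta_{\omega^2}=\begin{pmatrix}0&(I+\Delta)\Pi\\I&0\end{pmatrix}.
\]

(1) We have $\theta_1^2=0$. The matrix $\theta_\omega^2$ has two diagonal blocks $\Delta\Pi$, and $\theta_{\omega^2}^2$ has two diagonal blocks $(I+\Delta)\Pi$. Since $\delta_i\delta_{i+1}=0$ for all $i$, we get $\theta_\omega^4=0$. Among any six consecutive $\delta_i$ one equals $1$, so $\theta_{\omega^2}^{12}=0$.

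(2) The span of these products is a ring containing
\[
\theta_1\theta_\omega=\begin{pmatrix}\Pi&0\\0&0\end{pmatrix},\qquad
\theta_\omega\theta_1=\begin{pmatrix}0&0\\0&\Pi\end{pmatrix}.
\]
Multiplying their powers with $\theta_1$ and $\theta_\omega$, we obtain the four block matrix units. So the span is $\Mat_2(S)$, where $S$ is the ring generated by $\Pi$ and $\Delta$. Now $\delta_i\delta_{i+2}$ is $1$ for $i=6d$ and $0$ otherwise, so $\Delta\Pi^2\Delta\Pi^{-2}$ is a matrix unit. Together with $\Pi$ it gives all matrix units, and $\Delta$ supplies the entries $a_s$. Hence $S=\Mat_N(\Fcal)$.

(3) Let $J$ be the product of the ideals $(X)$, $(Y^3)$ and $((X+Y)^4)$ of $\F_2\langle X,Y\rangle$. Each of $\theta_1$, $\theta_\omega^3$ and $\theta_{\omega^2}^4$ has an entry equal to $1$; for the last one use $\delta_1=\delta_2=0$. So each of them generates the unit ideal of $\Mat_{2N}(\Fcal)$. By (2), there is $e_s'\in J$ with $e_s'(\theta_1,\theta_\omega)=a_sI$.

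Suppose that $J$ does not vanish at $(\theta_w,\theta_{w'})$. Then $\theta_w$, $\theta_{w'}^3$ and $\theta_{w+w'}^4$ are non-zero. So $w\ne0$, $w'\in\{\omega,\omega^2\}$ and $w+w'=\omega^2$, which forces $(w,w')=(1,\omega)$. We can therefore take for $e_s$ the sum of the six polynomials obtained from $e'_s$ by the invertible linear substitutions of $X,Y$.
\end{proof}

We use the asymmetric product of Catino, Colazzo and Stefanelli \cite{CCS}, in the case of two trivial braces. Its use for building simple braces, with Sylow subgroups acting on each other, is due to Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJO19}. Let $T,S$ be abelian groups, let $\alpha$ be an action of $S$ on $T$ by automorphisms, and let $b\colon T\times T\to S$ be symmetric, biadditive and $\alpha$-invariant. On $T\times S$ put
\[
(t,s)+(t',s')=(t+t',\,s+s'+b(t,t')),\qquad (t,s)(t',s')=(t+\alpha_st',\,s+s').
\]
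Then ${}^{(t,s)}(t',s')=(\alpha_st',\,s'-b(t,\alpha_st'))$ is additive in $(t',s')$. So $T\times S$ is a brace, and
\begin{equation}\label{star}
(t,s)*(t',s')=\bigl(\alpha_st'-t',\ -b(t,\alpha_st')-b(t',\alpha_st'-t')\bigr).
\end{equation}

Define $h\colon U\times U\to W$ by $h(u,v)=uv^4+u^4v$. This map is biadditive, symmetric and surjective, and it satisfies $h(u,u)=0$ and $h(\zeta u,\zeta v)=h(u,v)$. From $h(u,\zeta^cu)=u^5(\zeta^c+\zeta^{-c})$ we see that
\begin{equation}\label{basis}
\bigl(h(u,\zeta^cu),\,h(u,\zeta^{2c}u)\bigr)\text{ is a basis of }W\quad\text{if }u\ne0,\ c\in\F_5\setminus\{0\}.
\end{equation}

Let $M$ be a non-zero $\Fcal$-module. Put $Z=M^{2N}$, a module over $\Mat_{2N}(\Fcal)$, and let $\varphi\colon Z\to\F_2$ be linear. Let $H=\Hom_{\F_2}(U,Z)$. For $u\in U$ and $z\in Z$, define $[u,z]\in H$ by $[u,z](v)=\theta_{h(u,v)}z$. We take
\[
T=U\oplus H\oplus\F_5,\qquad S=Z\oplus\F_5,
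\]
and for $z\in Z$ and $c\in\F_5$ we set
\begin{align*}
\alpha_z(u,f,k)&=(u,\ f+[u,z],\ (-1)^{\varphi(z)}k),\\
\alpha_c(u,f,k)&=(\zeta^cu,\ f\circ\zeta^{-c},\ k),\\
b\bigl((u,f,k),(u',f',k')\bigr)&=(f(u')+f'(u),\ kk').
\end{align*}
The maps $\alpha_z$ and $\alpha_c$ commute because $[u,z]\circ\zeta^{-c}=[\zeta^cu,z]$, so they define an action of $S$. Clearly $\alpha_c$ preserves $b$. So does $\alpha_z$, because $[u,z](u')+[u',z](u)=0$. We denote the resulting brace by $B=B(M,\varphi)$.

Its additive group is $P\oplus Q$. Here $P$ consists of the elements with coordinates $(u,f,z)\in U\times H\times Z$, and $Q$ of those with coordinates $(k,c)\in\F_5\times\F_5$, the remaining coordinates being zero. We have $2P=0$ and $5Q=0$. So $P$ and $Q$ are left ideals, and the components of $x\in B$ are $5x\in P$ and $6x\in Q$. We write $u(x)$, $z(x)$, $c(x)$ for coordinates of $x$, and we identify $z\in Z$ with $(0,0,z)$. Formula \eqref{star} gives
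\begin{align}
(u,f,z)*(u',f',z')&=\bigl(0,\ [u',z],\ f(u')+f'(u)+\theta_{h(u,u')}z\bigr),\label{PP}\\
(u,f,z)*(k,c)&=\begin{cases}(-2k,\,2k^2)&\text{if }\varphi(z)=1,\\0&\text{if }\varphi(z)=0,\end{cases}\label{PQ}\\
(k,c)*(u,f,z)&=\bigl((\zeta^c+1)u,\ f\circ(\zeta^{-c}+1),\ f(\zeta^cu+\zeta^{-c}u)\bigr),\label{QP}\\
(k,c)*(k',c')&=(0,\,-kk').\label{QQ}
\end{align}
Consider the term $D_{p,q}(y)=(5q)*((5y)*(5p))$. Two applications of \eqref{PP} show that
\begin{equation}\label{D}
D_{p,q}(y)=\theta_{h(u(p),u(q))}\,z(y)\in Z,\quad\forall p,q,y\in B.
\end{equation}

\begin{proposition}\label{PropSimple}
If $\ker\varphi$ contains no non-zero $\Mat_{2N}(\Fcal)$-submodule of $Z$, then $B(M,\varphi)$ is a non-trivial simple brace. This holds in particular if $M$ is simple and $\varphi\ne0$.
\end{proposition}

\begin{proof}
The brace is non-trivial by \eqref{QQ}. Let $I$ be a non-zero ideal, so $I=(I\cap P)\oplus(I\cap Q)$. We first show that $I\cap Q\neq0$.

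Suppose $0\ne(u,f,z)\in I$. By \eqref{PP},
\begin{equation}\label{pair}
(u',f',0)*(u,f,z)=f(u')+f'(u)\in I\cap Z,\quad\forall u'\in U,\ f'\in H.
\end{equation}
If $(u,f)\neq0$, one of these elements is non-zero, and otherwise $z$ itself is a non-zero element of $I\cap Z$. By \eqref{D} and Lemma~\ref{LemMat}(2), $I\cap Z$ is a submodule of $Z$. It therefore contains an element on which $\varphi$ is $1$, and \eqref{PQ} gives $I\cap Q\ne0$.

By \eqref{QQ}, $I$ now contains the element $(0,1)$ of $Q$. By \eqref{QP} with $c=1$, every pair $(u,f)$ occurs as the first two coordinates of an element of $I\cap P$. Taking $u\ne0$ in \eqref{pair}, we get $Z\subseteq I$, and so $P\subseteq I$. Finally $(-2,2)\in I$ by \eqref{PQ}, and hence $Q\subseteq I$.
\end{proof}

Let $\Kcal$ consist of the braces $B(M,\varphi)$, where $M$ runs over the non-zero countable modules up to isomorphism and $\varphi$ is arbitrary. With $\mathbf p=(p_1,p_2,p_3,p_4)$, define the terms
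\[
\eps(y)=e_0(D_{p_1,p_2},D_{p_3,p_4})(y),\qquad g_s(y)=e_s(D_{p_1,p_2},D_{p_3,p_4})(y),
\]
where products are compositions and sums are taken in the brace. Put $o=0$ and $\oplus=+$. We apply \eqref{D} and Lemma~\ref{LemMat}(3). If $h(u(p_1),u(p_2))$ and $h(u(p_3),u(p_4))$ form a basis of $W$, then $\eps(y)=z(y)$ and $g_s(y)=a_sz(y)$. Otherwise all these terms vanish. Hence they form a coding for $\Kcal$, with $B_{\mathbf p}$ equal to $M^{2N}$ or $0$.

\begin{proposition}\label{PropLevel}
This coding controls the identity $x_0*x_1*\cdots*x_{54}=0$.
\end{proposition}

\begin{proof}
Let $G$ satisfy the identities of $\Kcal$ and $\eps(y)=0$. Then $G$ is a brace and $10G=0$, so $G$ is the direct sum of the left ideals $5G$ and $6G$. We say that their elements have \emph{type $P$} and \emph{type $Q$}, respectively. Suppose that an equation holds in every $B\in\Kcal$ whenever its variables have prescribed types. It becomes an identity of $\Kcal$ when each variable $x$ is replaced by $5x$ or $6x$. So it holds in $G$ for variables of these types.

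A \emph{switch} is a term $E(y)$ obtained from $\eps(y)$ by substituting terms for $\mathbf p$. In $B$, for given values of the other variables, a switch is either \emph{on}, meaning that $E(y)=z(y)$ for all $y$, or \emph{off}, meaning that $E=0$. For two switches put
\[
(E\vee E')(y)=E(y)+E'(y)+E(E'(y)),
\]
and extend this to any finite number of switches by iteration. The join $E$ of a finite family of switches vanishes identically in $G$. In $B$ we have
\begin{equation}\label{switch}
E(t)=z(t),\quad\text{provided that $z(t)=0$ whenever all the switches are off.}
\end{equation}

\textbf{1.} \emph{A composition $t=D^{(1)}\cdots D^{(12)}(y)$ of twelve maps of the form $D_{p,q}$ vanishes in $G$.}

In $B$ we have $t=\theta_{w_1}\cdots\theta_{w_{12}}z(y)$ for some $w_i\in W$. Let $E$ be the join of the switches $e_0(D^{(i)},D^{(k)})$, $i<k$. If they are all off, then the $w_i$ lie in a set $\{0,w\}$, and $t=0$ by Lemma~\ref{LemMat}(1). By \eqref{switch}, $t=E(t)$ is an identity of $\Kcal$. So $t=0$ in $G$.

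\textbf{2.} \emph{If $x_0,\dots,x_{26}\in G$ have type $P$, then $x_0*\cdots*x_{26}=0$.}

In $B$, the element $n=x_0*x_1$ lies in the subgroup $P_0=\{(0,f,z)\}$. For $x\in P$, formula \eqref{PP} reads
\[
(0,f,z)*x=(0,\,[u(x),z],\,f(u(x))),\qquad x*(0,f,z)=f(u(x)).
\]
So right multiplication by $x$ is additive on $P_0$, and $n*x_2=z(n)*x_2+x_2*n$ with $x_2*n\in Z$. Also $z*x*x'=D_{x,x'}(z)$ for $z\in Z$ and $x,x'\in P$. Writing $D_i=D_{x_i,x_{i+1}}$, we obtain
\[
x_0*\cdots*x_{26}=\bigl(D_{24}D_{22}\cdots D_2(n)\bigr)*x_{26}+D_{25}D_{23}\cdots D_3(x_2*n).
\]
This equation holds in $G$ too, and there its right-hand side is zero by Step 1.

\textbf{3.} \emph{If $y,y'\in G$ have type $Q$ and $x_1,\dots,x_l\in G$ have type $P$, where $l\ge1$, then $y*x_1*\cdots*x_l*y'=0$.}

Put $t=y*x_1*\cdots*x_l$. Let $E$ be the join of the switches with
\[
\mathbf p=(x_i,\ {}^yx_i,\ x_i,\ {}^{y^2}x_i),\qquad 1\le i\le l.
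\]
In $B$ we have $u({}^yx_i)=\zeta^{c(y)}u(x_i)$. By \eqref{basis}, if all the switches are off, then $c(y)=0$ or all $u(x_i)$ are zero. In both cases $z(t)=0$, by \eqref{QP} and \eqref{PP}. Now \eqref{PQ} and \eqref{switch} give $t*y'=z(t)*y'=E(t)*y'$. Hence $t*y'=E(t)*y'=0$ in $G$.

\textbf{4.} Consider a non-zero product $x_0*\cdots*x_m$ in $G$ in which every factor has type $P$ or $Q$. The partial product $x_0*\cdots*x_i$ has the type of $x_i$. By Step 3, the factors of type $Q$ are consecutive. There are at most two of them, since by \eqref{QQ} a product of three elements of type $Q$ is zero. By Step 2, at most $26$ consecutive factors have type $P$. So there are at most $26+2+26=54$ factors.

Thus every such product of $55$ factors vanishes. Since $*$ is additive in its second argument, induction on $k$ shows that $x\in\Soc_k(G)$ as soon as $x*x_1*\cdots*x_k=0$ for all $x_i\in5G\cup6G$. Therefore $\Soc_{54}(G)$ contains $5G$ and $6G$, and so it equals $G$.
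\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCode}(1)]
Let $\Sigma_1(R)$ be given by Lemma~\ref{LemCoding} and Proposition~\ref{PropLevel}. If $R\neq0$, choose a simple $R$-module $M$, finite if $R$ has a non-zero finite module, and choose $\varphi\ne0$. Then $B(M,\varphi)$ satisfies $\Sigma_1(R)$. It is non-trivial and simple by Proposition~\ref{PropSimple}, and it is finite if $M$ is. The other assertion follows from Lemma~\ref{LemCoding}(2) and \eqref{mplid}.
\end{proof}

\begin{remark}
The subbrace $P$ of $B(M,\varphi)$ also satisfies $\Sigma_1(R)$. By \eqref{PP} it satisfies $x_1*(x_2*(x_3*x_4))=0$. It has infinite level, because $z*x*x'=D_{x,x'}(z)$ and, by Lemma~\ref{LemMat}(2), arbitrarily long products of the $\theta_w$ act non-trivially on $Z$. So Question~\ref{Qs}(1) remains undecidable for braces of $2$-power order which satisfy this left nilpotency condition.
\end{remark}

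\section{Simple solutions associated to modules}\label{SecSol}

We turn to Theorem~\ref{ThmCode}(2). The solutions in this section and the next are built from an $\F_2$-vector space $A$ with a map $j\colon A\to A$, not necessarily additive, such that $j(0)=0$. We call $(A,+,0,j)$ a \emph{$j$-space}. The first task is to pack a module into a single map $j$.

Fix a finite $\F_2$-space $C$ with $n=|C|-1\ge d+4$. List its non-zero elements as $c_1,\dots,c_n$ in such a way that $c_1=c_{n-1}+c_n$. Define $\beta_1,\dots,\beta_{n-3}\in\Fcal$ by
\[
\beta_s=a_s\ \ (s\le d),\qquad\beta_{d+1}=1+a_1+\dots+a_d,\qquad\beta_i=0\ \ (i>d+1),
\]
so that $\sum\beta_i=1$. For a non-zero countable $\Fcal$-module $M$, choose $0\ne m_0\in M$. Let $A(M)=M\oplus C$, with $j(0)=0$ and, for $m\in M$,
\begin{align*}
j(m+c_i)&=\beta_im+c_{i+1}\quad(i\le n-3),& j(m+c_{n-2})&=m_0+c_{n-1},\\
j(m+c_{n-1})&=c_n,& j(m+c_n)&=c_{n-1},\\
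j(m)&=c_n\quad(m\ne0).
\end{align*}
Note that $j(z)\ne0$ for $z\neq0$. Let $\Wcal$ be the class of $j$-spaces which satisfy all identities common to the spaces $A(M)$. It is closed under direct products, $j$-subspaces and quotients.

\begin{lemma}\label{LemJ}
There are terms $\pi,\pi_1,\dots,\pi_d,t_1,\dots,t_l$ in one variable, independent of $M$, such that
\begin{enumerate}
\item $\pi(m+c)=m$ and $\pi_s(m+c)=a_sm$ for all $m\in M$, $c\in C$;
\item the identity $z=j(t_1(z))+\dots+j(t_l(z))$ holds in $\Wcal$;
\item a member of $\Wcal$ on which $\pi$ vanishes is zero;
\item every congruence of $A(M)$ other than equality has a single class.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a term a \emph{$j$-sum} if it is a sum of terms of the form $j(t)$. For $z\neq0$ in $A(M)$ we have $\{j^n(z),j^{n+1}(z)\}=\{c_{n-1},c_n\}$, so $j^n(z)+j^{n+1}(z)=c_1$. The orbit of $c_1$ under $j$ begins
\[
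c_1,\ c_2,\ \dots,\ c_{n-2},\ m_0+c_{n-1},\ c_n,\ c_{n-1}.
\]
Hence for each $\kappa\in C\cup\{m_0\}$ there is a $j$-sum $\gamma_\kappa$, independent of $M$, such that $\gamma_\kappa(z)=\kappa$ for all $z\ne0$. Like every term, it vanishes at $0$.

(1) Put
\[
\psi(z)=\sum_{c\in C}\bigl(j(z+\gamma_c(z))+j(\gamma_c(z))\bigr).
\]
If $z\ne0$ has component $m$ in $M$, then $\psi(z)=\sum_c(j(m+c)+j(c))=m+j(m)$. This formula also holds for $z=0$. So $\psi(z)$ is $m+c_n$ if $m\ne0$, and it is $0$ if $m=0$. We take
\[
\pi(z)=\psi(z)+\gamma_{c_n}(\psi(z)),\qquad \pi_s(z)=\pi\bigl(j(\pi(z)+\gamma_{c_s}(z))\bigr).
\]

(2) The element $v=z+\pi(z)$ lies in $C$. For $c\in C\setminus\{0\}$, the sum $\gamma_c(v)+\gamma_c(v+\gamma_c(v))$ is $c$ if $v=c$, and $0$ otherwise. Therefore
\begin{equation}\label{jsum}
z=\pi(z)+\sum_{c\ne0}\bigl(\gamma_c(v)+\gamma_c(v+\gamma_c(v))\bigr)
\end{equation}
is an identity of $\Wcal$. Its right-hand side is a $j$-sum.

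(3) The identities $\gamma_{m_0}=\pi\circ\gamma_{m_0}$ and $\gamma_c=\gamma_c\circ\gamma_{m_0}$ hold in $\Wcal$. So if $\pi$ vanishes, then all $\gamma_c$ vanish, and \eqref{jsum} gives $z=0$.

(4) Some $z\neq0$ is congruent to $0$, and hence so is every $c=\gamma_c(z)\in C$. In the quotient all $\gamma_c$ vanish, so there $\pi(z)=\psi(z)=|C|\,j(z)=0$. Now apply (3).
\end{proof}

Let $A=A(M)$. We write elements of $X(M)=A\times A$ as $x=(x',x'')$, and define
\[
x\tr y=(y'+x'',\ y''+j(x'+y')).
\]
Operations of this form were used by Ced\'o and Okni\'nski to construct simple solutions \cite{CO21,CO22}. The maps $y\mapsto x\tr y$ and $x\mapsto x\tr x=(x'+x'',x'')$ are bijective, and
\begin{equation}\label{double}
(x\tr y)\tr(x\tr z)=z+\bigl(x''+y''+j(x'+y'),\ j(x'+z')+j(y'+z')\bigr)
\end{equation}
is symmetric in $x$ and $y$. So $X(M)$ is a solution. It is irretractable, since $z\tr x=x\tr x$ implies $z''=x''$ and $j(x'+z')=0$, and hence $z=x$. For $y\in X(M)$ and $e\in A$, the definition and \eqref{double} give
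\begin{align}
y+(0,j(e))&=\bigl((y\tr y)+(e,0)\bigr)\tr(y\tr y),\label{vert}\\
y+(e,0)&=\bigl(y\tr(y+(0,e))\bigr)\tr(y\tr y).\label{hor}
\end{align}

Let $\Kcal$ now consist of the solutions $X(M)$. By a \emph{function} $F$ we mean a rule which assigns an element of $A(M)$ to each $M$ and each evaluation of the variables $x_1,x_2,\dots$ in $X(M)$. With pointwise operations the functions form a member of $\Wcal$. A term $u$ in the $x_i$ gives two functions $u'$ and $u''$. We call $F$ \emph{admissible} if there is a term $S_F(y)$, in the $x_i$ and a further variable $y$, whose value is always $y+(F,0)$.

\begin{lemma}\label{LemAdm}
The admissible functions form a $j$-space $\Vcal$, which contains all the functions $x_i''$ and $x_i'+x_k'$.
\end{lemma}

\begin{proof}
Composition of terms shows that $\Vcal$ is closed under addition. For $F\in\Vcal$, formula \eqref{vert} shows that the term
\begin{equation}\label{VF}
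V_F(y)=S_F(y\tr y)\tr(y\tr y)
\end{equation}
has the value $y+(0,j(F))$. By \eqref{hor}, $j(F)$ is admissible, with
\begin{equation}\label{SjF}
S_{j(F)}(y)=(y\tr V_F(y))\tr(y\tr y).
\end{equation}

Let $u,v$ be terms in the $x_i$. If $u'=v'$, then $(u\tr v)\tr(u\tr y)=y+(u''+v'',0)$ by \eqref{double}, so $u''+v''\in\Vcal$.

We claim that $u''+v''\in\Vcal$ implies $u'+v'\in\Vcal$ for arbitrary terms $u,v$. Indeed, for $F\in\Vcal$ the terms
\[
S_F(u)\tr v=(v'+u'',\ v''+j(u'+v'+F)),\qquad S_{u''+v''}(v\tr v)=(v'+u'',\ v'')
\]
have the same first coordinate. Hence $j(u'+v'+F)\in\Vcal$. So $\Vcal\cup(u'+v'+\Vcal)$ is a $j$-space which $j$ maps into $\Vcal$, and the claim follows from Lemma~\ref{LemJ}(2).

For $u=x_i\tr x_i$ and $v=x_i$, the claim gives $x_i''\in\Vcal$. Then for $u=x_i$ and $v=x_k$ it gives $x_i'+x_k'\in\Vcal$.
\end{proof}

\begin{proposition}\label{PropXsimple}
The solution $X(M)$ is simple.
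\end{proposition}

\begin{proof}
Let $\approx$ be a congruence of $(X(M),\tr)$ with $x\approx z$ for some $x\ne z$. Consider the subgroup
\[
I=\{e\in A\mid y\approx y+(e,0)\text{ for all }y\}.
\]
Evaluate $S_{x_1'+x_2'}$ and $S_{x_1''+x_2''}$ at $(x_1,x_2)=(x,z)$ and at $(x_1,x_2)=(x,x)$. This shows that $x'+z'$ and $x''+z''$ lie in $I$, so $I\ne0$. If $e+f\in I$, then $y+(0,j(e))\approx y+(0,j(f))$ for all $y$ by \eqref{vert}, and so $j(e)+j(f)\in I$ by \eqref{hor}. Thus $I$ defines a congruence of $A$, and $I=A$ by Lemma~\ref{LemJ}(4). In particular $y\approx y+(0,j(e))$ for all $y$ and $e$. The values of $j$ span $A$ by Lemma~\ref{LemJ}(2), so $\approx$ has a single class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCode}(2)]
By Lemma~\ref{LemAdm} there are terms, with one parameter $p$, whose values are
\begin{gather*}
\eps(y)=p+(\pi(p'+y'),0),\qquad o=p,\\
y\oplus z=y+(p'+z',0),\qquad g_s(y)=p+(\pi_s(p'+y'),0).
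\end{gather*}
They form a coding for $\Kcal$, with $X(M)_p=\{p+(m,0)\mid m\in M\}$. We show that it controls the identity $x_1=x_2$.

For terms $s,t$, write $s\equiv t$ if $s=t$ follows from $\eps(y)=o$ and the identities of $\Kcal$. For $F_1,F_2\in\Vcal$, write $F_1\sim F_2$ if $S_{F_1}(y)\equiv S_{F_2}(y)$. This relation does not depend on the choice of the terms $S_F$. It is compatible with addition, by composition, and with $j$, by \eqref{VF} and \eqref{SjF}. Substituting $y$ for $p$ and $S_F(y)$ for $y$ in $\eps(y)=o$, we get $\pi(F)\sim0$. By Lemma~\ref{LemJ}(3), the quotient $\Vcal/{\sim}$ is zero.

Hence $S_F(y)\equiv y$, and so $V_F(y)\equiv V_0(y)\equiv y$, for all $F\in\Vcal$. Put $F_0=x_1'+x_2'$ and $F_i=t_i(x_1''+x_2'')$ for $1\le i\le l$. These functions lie in $\Vcal$. By Lemma~\ref{LemJ}(2),
\[
x_2=V_{F_1}\cdots V_{F_l}S_{F_0}(x_1)
\]
is an identity of $\Kcal$. Therefore $x_1\equiv x_2$.

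Let $\Sigma_2(R)$ be given by Lemma~\ref{LemCoding}. For a non-zero countable $R$-module $M$, it holds in the simple irretractable solution $X(M)$, which is finite if $M$ is. The other assertion is Lemma~\ref{LemCoding}(2).
\end{proof}

\section{Square-free solutions with special conditions}\label{SecSq}

To prove Theorem~\ref{ThmCode}(3) we use a variant of the family of Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJO17}, which contains Vendramin's example. In our variant the two parts of the solution carry different maps.

Let $A=A(M)$, and put $j_0=j$ and $j_1=\id_A$. Let $Y(M)=A\times A\times\{0,1\}$, with elements $x=(x',x'',i(x))$. Adding a pair from $A\times A$ to $x$ changes only the first two coordinates. Define
\[
x\tr y=\begin{cases}y+(0,\,j_i(x'+y'))&\text{if }i(x)=i(y)=i,\\ y+(x'',\,0)&\text{if }i(x)\ne i(y).\end{cases}
\]
Each map $y\mapsto x\tr y$ is its own inverse, and $x\tr x=x$. Put $i=i(x)$. Both sides of \eqref{cycle} are equal to
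\[
\begin{array}{ll}
z+(0,\ j_i(x'+z')+j_i(y'+z'))&\text{if }i(x)=i(y)=i(z),\\[2pt]
z+(x''+y''+j_i(x'+y'),\ 0)&\text{if }i(x)=i(y)\ne i(z),\\[2pt]
z+(y'',\ j_i(x'+z'))&\text{if }i(x)=i(z)\ne i(y).
\end{array}
\]
The remaining case follows by exchanging $x$ and $y$. So $Y(M)$ is a square-free solution.

It is irretractable. Indeed, suppose $\Lcal_x=\Lcal_z$. The map $\Lcal_x$ changes the second coordinate of some elements of the part $i(x)$, and of no element of the other part. So $i(x)=i(z)$. Then $z\tr x=x$ gives $z'=x'$, and the action on the other part gives $z''=x''$.

Let $\Kcal$ consist of the solutions $Y(M)$. For $p,q\in Y(M)$, let $\chi=\chi(p,q)$ be $1$ if $i(p)\ne i(q)$, and $0$ otherwise.

\begin{lemma}\label{LemHat}
For each term $t(z_1,\dots,z_k)$ of $j$-spaces there is a term $\widehat t(v;u_1,\dots,u_k)$ of solutions, with parameters $p,q$, such that in every $Y(M)$
\[
\widehat t(v;u_1,\dots,u_k)=v+\bigl(0,\ \chi\,t(u_1''+p'',\dots,u_k''+p'')\bigr)
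\]
whenever $v'=p'$ and $i(v)=i(u_1)=\dots=i(u_k)=i(p)$. Moreover, the rightmost variable of $\widehat t$ is $v$.
\end{lemma}

\begin{proof}
First let $t=j(z_1+\dots+z_k)$. Put $q_0=q$ and $q_l=u_l\tr(p\tr q_{l-1})$ for $1\le l\le k$, and then
\[
q^*=q_k\tr q,\qquad p^*=q^*\tr(q\tr p),\qquad\widehat t=p^*\tr v.
\]
Suppose $\chi=1$, and let $e=\sum_l(u_l''+p'')$. Then $q_k=q+(e,0)$, $q^*=q+(0,j_{i(q)}(e))$ and $p^*=p+(j_{i(q)}(e),0)$. So
\[
\widehat t=v+(0,\,j_{i(p)}j_{i(q)}(e))=v+(0,j(e)).
\]
If $\chi=0$, all the elements involved lie in the same part, so no first coordinate changes. Then $(p^*)'=v'$ and $\widehat t=v$.

If the lemma holds for two terms, it holds for their sum, by composing in the variable $v$. Next we treat a term $j(t)$ by induction on its length. The term $t$ is a sum of variables and of terms $j(s)$ shorter than $j(t)$. For each of these, the element $u=\widehat{j(s)}(p;u_1,\dots,u_k)$ lies in the part of $p$, and $u''+p''$ is the value of $\chi\,j(s)$. We apply the first construction to these elements $u$ and to the relevant $u_l$, and this gives $\widehat{j(t)}$. Finally, by Lemma~\ref{LemJ}(2), every term is equal in $\Wcal$ to a sum of terms of the form $j(t)$.
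\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCode}(3)]
Let $\iota(z_1)=z_1$, and put $\rho_{p,q}(y)=\widehat\iota(p;y)$. The value of a term lies in the same part as its rightmost variable. So $i(\rho_{p,q}(y))=i(p)$ for all $y$. By Lemma~\ref{LemHat}, the terms
\[
\eps(y)=\widehat\pi(p;\rho_{p,q}(y)),\qquad o=p,\qquad y\oplus z=\widehat\iota(y;z),\qquad g_s(y)=\widehat{\pi_s}(p;y)
\]
form a coding for $\Kcal$, with $Y(M)_{(p,q)}=\{p+(0,\chi m)\mid m\in M\}$. We show that it controls the identity
\begin{equation}\label{level2}
(x\tr y)\tr z=y\tr z.
\end{equation}
Functions and the relation $\equiv$ are defined as in Section~\ref{SecSol}, with $Y(M)$ in place of $X(M)$.

\textbf{1.} \emph{Let $p,q,u$ be terms such that in every $Y(M)$ we have $u=p+(0,F)$, where the function $F$ vanishes whenever $i(p)=i(q)$. Then $u\equiv p$.}

Fix $p$ and $q$. Let $\Vcal$ be the set of all functions $F$ which arise in this way from some term $u=u_F$. For $F_1,\dots,F_k\in\Vcal$, the term $\widehat t(p;u_{F_1},\dots,u_{F_k})$ has the value $p+(0,t(F_1,\dots,F_k))$. So $\Vcal$ is a member of $\Wcal$, and the relation $u_{F_1}\equiv u_{F_2}$ defines a congruence on it. Since $u_{\pi(F)}\equiv\eps(u_F)\equiv p$, the term $\pi$ vanishes on the quotient. By Lemma~\ref{LemJ}(3) the quotient is zero, as required.

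\textbf{2.} Put $y^*=\rho_{y,z}(x\tr y)$. Its value is
\[
y^*=y+\bigl(0,\ \chi(y,z)((x\tr y)''+y'')\bigr),
\]
so $y^*\equiv y$ by Step 1. We compare $u=(x\tr y)\tr z$ with $p=y^*\tr z$ in $Y(M)$. If $i(y)\ne i(z)$, then $(y^*)''=(x\tr y)''$, so $u=p$. If $i(y)=i(z)$, then $u$ and $p$ differ from $z$ only in the second coordinate. They are equal if in addition $i(x)=i(z)$, because then $(x\tr y)'=y'$. So Step 1 applies with $q=x$, and it gives
\[
(x\tr y)\tr z\equiv y^*\tr z\equiv y\tr z.
\]

Identity \eqref{level2} says that the retraction is a trivial solution, so it implies that the level is at most $2$. Let $\Sigma_3(R)$ be given by Lemma~\ref{LemCoding}. For a non-zero countable $R$-module $M$, it holds in the irretractable square-free solution $Y(M)$, which is finite if $M$ is. The other assertion is Lemma~\ref{LemCoding}(2).
\end{proof}

\begin{remark}
The solutions $X(M)$ and $Y(M)$ satisfy $\Lcal_x^4=\id$. After adding this identity, one can replace $x\tr y$ by $\Lcal_x^3(y)$. So Theorems~\ref{ThmMain} and~\ref{ThmCode} also hold for identities written with the left action ${}^xy$.
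\end{remark}

A square-free solution has level at most $1$ exactly when it is trivial. The next result therefore shows that the number $2$ in Theorem~\ref{ThmMain}(3) is optimal for finite solutions.

\begin{proposition}\label{PropSharp}
There is an algorithm which decides, for a finite set $\Sigma$ of identities, whether all finite square-free solutions satisfying $\Sigma$ are trivial.
\end{proposition}

\begin{proof}
For a prime $p$, let $Y_p=\{\infty\}\cup\F_p$ be the square-free solution in which $\infty\tr k=k+1$ for $k\in\F_p$, and $x\tr y=y$ in all other cases. We claim that if $\Sigma$ holds in a non-trivial finite square-free solution $X$, then it holds in some $Y_p$.

Take $|X|$ minimal, so that all proper subsolutions are trivial. By Rump's decomposition theorem \cite{Ru05}, $\Gcal(X,r)$ has at least two orbits on $X$. Unions of orbits are subsolutions. With three or more orbits, any two elements would lie in a trivial subsolution, and $X$ would be trivial. So there are exactly two orbits $X_1,X_2$, both trivial, and we may assume $|X_2|>1$.

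For $x\in X_1$ and $y,z\in X_2$, identity \eqref{cycle} reads $x\tr z=(y\tr x)\tr z$. Hence all elements of the orbit $X_1$ act on $X_2$ by the same permutation. Since $X_2$ is an orbit, this permutation is a single cycle. So $X$ maps onto $Y_p$ for any prime $p$ dividing $|X_2|$, which proves the claim.

An identity whose two sides have different rightmost variables fails in every $Y_p$. Suppose that both sides have the rightmost variable $x$, and choose which variables take the value $\infty$. Then either both sides equal $\infty$, or they equal $x+n_1$ and $x+n_2$, where $n_1,n_2$ are computable integers independent of $p$. So $\Sigma$ holds in $Y_p$ if and only if $p$ divides each integer in a finite computable list. It remains to test whether their greatest common divisor is $1$.
\end{proof}

\section{Constructions and examples}

Particular choices of the algebra or of the module give examples with prescribed behaviour. We begin with conditions which bound the level of all finite objects, but not of the infinite ones.

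\begin{theorem}
\begin{enumerate}
\item There is an identity which holds in an infinite simple brace of infinite level, while every finite brace satisfying it has level at most $54$.
\item There is a finite set of identities which holds in an infinite simple solution, and in no finite solution with more than one element.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d=4$, and let $R$ be defined by $a_1a_2=a_3a_4=1$ and $a_1a_4=0$. On a finite module $a_1$ and $a_4$ are invertible, so the module is zero. On the other hand, let $V$ be an infinite-dimensional space and write $V\cong V\oplus V$. Let $a_2,a_4$ act as the two inclusions and $a_1,a_3$ as the corresponding projections. This shows that $R\ne0$. Now apply Theorem~\ref{ThmCode}.
\end{proof}

Even for one fixed special condition, it may be impossible to determine which other conditions it implies.

\begin{theorem}
There is an identity of braces for which no algorithm decides whether a given identity holds in all braces satisfying it. The same is true for a finite set of identities of solutions, and of square-free solutions.
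\end{theorem}

\begin{proof}
Let $R=\F_2[\Gamma]$, where $\Gamma$ is a finitely presented group with unsolvable word problem. For $f\in\Fcal$, consider the identity $f(g_1,\dots,g_d)(\eps(y))=o$ for the relevant coding. If $f=0$ in $R$, it holds in every $L$ satisfying $\Sigma_i(R)$, because each $L_{\mathbf p}$ is an $R$-module. If $f\ne0$ in $R$, it fails in $B(R,\varphi)$, $X(R)$ or $Y(R)$, respectively. So an algorithm would solve the word problem of $\Gamma$.
\end{proof}

In a group or an associative ring, a substructure of finite index contains a normal subgroup or an ideal of finite index. Ferrara, Trombetti, Invitti and Wagner \cite{FTIW} raised the corresponding question for skew braces, and expected a negative answer. The braces of Section~\ref{SecBr} show that it fails even for left ideals of compact braces.

\begin{theorem}
There is an infinite compact, metrizable, totally disconnected topological brace which is simple as an abstract brace, and which has an open left ideal of index $25$ in both of its groups. There is also a countably infinite, locally finite simple brace with a left ideal of index $25$.
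\end{theorem}

\begin{proof}
Let $d=1$. Let $M=\F_2^{\mathbb N}$ with the product topology, and let $a_1(m_0,m_1,\dots)=(m_1,m_2,\dots)$. For $z\in Z=M^{2N}$, let $\varphi(z)$ be the initial entry of the first component of $z$. Any non-zero entry of $z$ can be moved to this place by a matrix unit and a power of $a_1$. So $B=B(M,\varphi)$ is simple by Proposition~\ref{PropSimple}.

Give $B=U\times H\times\F_5\times Z\times\F_5$ the product topology, where $H\cong Z^4$. The maps $\theta_w$ and $\varphi$ are continuous, and hence so are the brace operations. The left ideal $P$ is open and has additive index $|Q|=25$. Since $xP=x+P$ for all $x$, its multiplicative index is $25$ too.

For the second assertion, replace $M$ by the submodule of sequences with finite support. The same argument gives a simple brace. This module is a union of a chain of finite submodules, so the brace is locally finite.
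\end{proof}

We have made no attempt to optimize the bound for braces.

\begin{question}
What is the least $m$ for which it is undecidable whether all finite braces satisfying a given identity have multipermutation level at most $m$?
\end{question}

\end{document}
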